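\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\mr}{\mathbb R}
\newcommand{\mc}{\mathbb C}
\newcommand{\mz}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\title[Inverse Scattering from a Sequence of Sources]{Inverse Scattering on Asymptotically Hyperbolic Manifolds from a Sequence of Point Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
It is shown that the Taylor series of a short range potential at a boundary point $p$ of an asymptotically hyperbolic manifold is determined by the singularities, at any one energy, of the waves scattered from any sequence of point sources converging to $p$. In dimensions two and three, at energies inside the continuous spectrum, the same data determine the Taylor series of the metric and the potential together, up to diffeomorphism and an unavoidable conformal change. In every dimension and at every energy, a necessary and sufficient condition for this is given on the directions from which the sources approach $p$. The energies at which a known potential fails to remove the conformal change are found.
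\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask how much of the scattering matrix of an asymptotically hyperbolic manifold is needed to recover the metric and the potential at infinity. Joshi and S\'a Barreto \cite{JS} proved that, outside an unspecified countable set of energies, the total symbol of the scattering matrix near a boundary point $p$ determines the Taylor series of either one if the other is known. In dimension $n+1$ these data are the singularities of a kernel in $2n$ variables. We show that the second variable of the kernel, the position of the source, may be confined to a sequence converging to $p$, and we find the exact condition on the limiting directions of the sequence. Neither the metric nor the potential is assumed known.

Let $X$ be a compact connected manifold with boundary, of dimension $n+1\geq2$, and let $x$ be a boundary defining function. A metric $g$ is asymptotically hyperbolic if $x^2g$ extends to a smooth metric on $X$ for which $|dx|=1$ on $\p X$. A potential $V$ is short range if it is real, smooth on $X$, and zero on $\p X$. With $\Delta_g\geq0$, put
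$$P=\Delta_g+V-\la,\qquad \la=\zeta(n-\zeta),\qquad \nu=\zeta-\tfrac n2 .$$
The resolvent continues meromorphically from $\Re\zeta\gg0$ to the set
\begin{equation}\label{adm}
2\nu\notin\{-1,-2,\dots\},
\end{equation}
see \cite{MM,Gui}. We call $\zeta$ \emph{admissible} if it satisfies \eqref{adm} and is not a pole. Note that \eqref{adm} excludes $\zeta=0,-1,-2,\dots$. If $G$ is the kernel of the resolvent with respect to the Riemannian density, the Eisenstein function and the scattering kernel are
$$E(z,y')=\lim_{z'\to y'}x(z')^{-\zeta}G(z,z'),\qquad K(y,y')=\lim_{z\to y}x(z)^{-\zeta}E(z,y'),$$
for $y\neq y'$ in $\p X$. When $2\zeta\notin\mz$, $2\nu K$ is the kernel of the scattering matrix $S(\zeta)$ away from the diagonal. Thus $K(\cdot,y')$ is the response to a point source at $y'$.

Let $\Sigma$ be any subset of $\p X$. We say that the data of two pairs $(g_1,V_1)$, $(g_2,V_2)$ \emph{agree on} $\Sigma$ if $\zeta$ is admissible for both and, for each $y'\in\Sigma$, there is a constant $b\neq0$ such that
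\begin{equation}\label{agree}
K_1(\cdot,y')-bK_2(\cdot,y')\quad\text{extends smoothly across }y'.
\end{equation}
No uniformity in $y'$ is required. The constant $b$ allows for sources of unknown strength, and makes the choice of a density on $\p X$ irrelevant. If $2\zeta\notin\mz$ and $S_1(\zeta)-S_2(\zeta)$ is smoothing near $p$, as in \cite{JS}, then the data agree on a whole neighbourhood of $p$. We call a function \emph{flat} at $p$ if its Taylor series at $p$, in all $n+1$ variables, is zero.

\begin{thm}\label{pot}
Suppose that the data of $(g,V_1)$ and $(g,V_2)$ agree on $\Sigma$ at one value of $\zeta$. Then $V_1-V_2$ is flat at every accumulation point of $\Sigma$.
\end{thm}

In particular, a potential which is real analytic up to the boundary is determined on all of $X$ by any infinite set of sources.

When the metric is also unknown there is an obstruction besides diffeomorphisms. For real $\phi\in C^\infty(X)$ vanishing on $\p X$, put $c=e^{(n-1)\phi/2}$ and
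\begin{equation}\label{gauge}
g^\phi=e^{2\phi}g,\qquad V^\phi=\la+e^{-2\phi}\left(V-\la+c^{-1}\Delta_gc\right).
\end{equation}
The operator of this pair is $e^{-2\phi}c^{-1}Pc$, which has the same scattering data at $\zeta$ as $P$. We call two pairs \emph{equivalent at} $p$ if there are such a $\phi$ and a diffeomorphism $\psi$ near $p$, fixing $\p X$ pointwise, for which $x^2(\psi^*g_2-g_1^\phi)$ and $\psi^*V_2-V_1^\phi$ are flat at $p$. If $\la\notin\mr$ this forces $\phi$ to be flat at $p$, because $\Im V_1^\phi=(1-e^{-2\phi})\Im\la$.

Choose coordinates $y$ on $\p X$ which are centred at $p$ and orthonormal at $p$ for $x^2g_1$. The \emph{limiting directions} of $\Sigma$ at $p$ are the limits of $y_i/|y_i|$ with $y_i\in\Sigma\setminus\{p\}$ and $y_i\to p$. For a symmetric matrix $M$ write $M(\xi,\eta)=M\xi\cdot\eta$. We consider two conditions on a non-empty set $\Theta$ of unit vectors in $\mr^n$.
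\begin{itemize}
\item[(A)] For some $\eta\in\mr^n$, the only symmetric matrix with $M(\theta,\theta)=M(\theta,\eta)=0$ for all $\theta\in\Theta$ is $M=0$.
\item[(D)] The only symmetric matrix $M=M(y)$ with polynomial entries such that $My=0$, and $M(\theta,\theta)=\dv(M\theta)=0$ for all $\theta\in\Theta$, is $M=0$.
\end{itemize}
We say that $\Theta$ is \emph{determining} at $\zeta$ if
$$\begin{array}{ll}
\text{(A) holds,}&\text{when }\zeta\in\mr,\\
\text{(D) holds,}&\text{when }\Re\zeta=n/2,\ \zeta\neq n/2,\\
\text{(D) holds and $\Theta$ spans $\mr^n$,}&\text{when }\la\notin\mr .
\end{array}$$
If (A) holds for one $\eta$, it holds for an open dense set of $\eta$. It therefore implies (D). It also implies that $\Theta$ spans, as one sees by taking $M=\xi\otimes\xi$ with $\xi\perp\Theta$. So (A) is sufficient at every energy. Our main result is

\begin{thm}\label{main}
Suppose that the data of $(g_1,V_1)$ and $(g_2,V_2)$ agree on $\Sigma$ at one value of $\zeta$, and that the set of limiting directions of $\Sigma$ at $p$ is determining at $\zeta$. Then the two pairs are equivalent at $p$.
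\end{thm}

Both theorems are sharp at every energy. Let $g_0=(dx^2+dy^2)/x^2$ be the hyperbolic metric on the ball, written in a half-space chart with $p=0$.

\begin{thm}\label{sharp}
Let $\zeta$ satisfy \eqref{adm}.

(i) If $\Theta\neq\emptyset$ is not determining at $\zeta$, there is a pair $(g,V)$ on the ball, not equivalent to $(g_0,0)$ at $p$, such that $K(\cdot,t\theta)=K_0(\cdot,t\theta)$ exactly, for all $t\geq0$ and $\theta\in\Theta$.

(ii) If $p$ is not an accumulation point of $\Sigma$, there is a short range $V$, not flat at $p$, such that the data of $(g_0,V)$ and $(g_0,0)$ agree on $\Sigma$.
\end{thm}

Finitely many directions are always enough:

\begin{prop}\label{count}
The least number of directions satisfying (A) is $\max\{n,\binom n2\}$. If $n\leq2$, every non-empty set satisfies (D). If $n=3$, (D) holds exactly when $\Theta$ contains two independent vectors. In general (D) requires at least $\max\{n-1,\binom n2-n\}$ directions.
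\end{prop}

\begin{cor}
Let $\dim X\leq3$, $\Re\zeta=n/2$ and $\zeta\neq n/2$. Two pairs whose data agree on $\Sigma$ are equivalent at every accumulation point of $\Sigma$.
\end{cor}

We can also identify the exceptional energies for the recovery of the metric alone. Put
$$\la_j=\tfrac14(n-1)j(j-n),\qquad j=1,2,\dots$$

\begin{cor}\label{exc}
Under the hypotheses of Theorem \ref{main}, suppose that $g_i=(dx^2+h_i(x,y,dy))/x^2$ in a common product decomposition, that $h_1=h_2$ at $p$, and that $V_1-V_2$ is flat at $p$. If $\la\neq\la_j$ for all $j$, then $h_1-h_2$ is flat at $p$. If $\la=\la_j$, then for every $g_1$ there is a $g_2$ of this form, with $h_1=h_2$ on $\p X$ and $h_1-h_2$ not flat at $p$, such that the data of $(g_1,0)$ and $(g_2,0)$ agree on all of $\p X$ provided $\zeta$ is admissible for both.
\end{cor}

For $n\geq2$, the exceptional energies $\la_j$ with $j\geq n+2$ lie inside the continuous spectrum.

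Our approach follows \cite{JS} in using the structure of the resolvent due to Mazzeo and Melrose \cite{MM}, and in studying the leading term of the difference of two operators. The induction in \cite{JS} is on the power of $x$, which requires sources throughout an open set. We use instead the total degree at $p$. The key observation is that when the leading correction to the Eisenstein function has zero boundary values, it is a polynomial times a power of the distance to the source. We can then send the source to infinity along a limiting direction, and the problem becomes algebraic.

There has been much work on inverse scattering since \cite{JS}. S\'a Barreto \cite{SB}, and Hora and S\'a Barreto \cite{HS}, recover the whole manifold from all energies. Global results at one energy for separable metrics are in \cite{DKN1,Gob}. Marazzi \cite{Mar} extends boundary determination to variable curvature at infinity, using two energies. (The remark in \cite{Mar} that one energy determines both Taylor series when this curvature is known must, for real $\la$, be read modulo \eqref{gauge}.) Mu\~noz-Thon \cite{MT} treats $\zeta=(n+1)/2$ through the conformal Laplacian. Enciso, Uhlmann and Wrochna \cite{EUW} prove an anti-de Sitter version of \cite{JS}, again outside a countable set. On compact manifolds, the recent preprint \cite{OAI} obtains global uniqueness from one boundary patch. All of these results use an open set of sources.

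The change \eqref{gauge} and the normalization in section 2 are familiar from the Calder\'on problem \cite{DKSU}. Conformal factors which preserve the potential were used for counterexamples by Daud\'e, Kamran and Nicoleau \cite{DKN2}. Our conditions on $\Theta$ play a role like that of the Kirillov--Tuy conditions in tomography with sources on a curve \cite{Tuy,Den}.

Our results concern Taylor series, and we make no claim about smooth metrics in the interior. For $n\geq4$ we have not found the exact least number of directions satisfying (D). Proposition \ref{count} gives it to within $n$.

\section{A Conformal Model Form}

By \cite[Proposition 2.1]{JS}, see also \cite{GL}, we may change $x$ by $O(x^2)$ and choose a product decomposition near $\p X$ in which
\begin{equation}\label{model}
g=\frac{dx^2+h(x,y,dy)}{x^2}.
\end{equation}
This does not alter $K$. We write $h_0=h|_{x=0}$ and compute the effect of \eqref{gauge} on this form.

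\begin{lemma}\label{conf}
Let $\phi=a(y)x^j+O(x^{j+1})$, $j\geq1$. The model coordinates of $g^\phi$ differ from $(x,y)$ by $O(x^{j+1})$. In them the pair $(g^\phi,V^\phi)$ is given by
$$h+\frac{2(j+1)}{j}ax^jh_0+O(x^{j+1}),\qquad V+2(\la-\la_j)ax^j+O(x^{j+1}).$$
The same holds for formal power series at $p$.
\end{lemma}

\begin{proof}
The new defining function is $xe^\omega$, where $\omega|_{x=0}=0$ and
$$(1+x\p_x\omega)^2+x^2|d_y\omega|_h^2=e^{2\phi}.$$
This determines the Taylor series of $\omega$, and gives $\omega=ax^j/j+O(x^{j+1})$. The new tangential coordinates are constant on the gradient lines of $xe^\omega$, so they are $y+O(x^{j+2})$. The first formula follows, as $(xe^\omega)^2g^\phi=e^{2\omega+2\phi}(dx^2+h)$. The second follows from \eqref{gauge} and $\Delta_g\phi=j(n-j)ax^j+O(x^{j+1})$.
\end{proof}

The coefficient of $x^j$ in $\log\det h$ thus changes by $2n(j+1)a/j$. Choosing the Taylor coefficients of $\phi$ in turn and using Borel's lemma, we obtain

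\begin{prop}\label{normal}
There is a $\phi$ such that the model form of $g^\phi$ satisfies $\det h=\det h_0+O(x^\infty)$.
\end{prop}

We use local coordinates $z=(x,y)$, indexed by $0,1,\dots,n$, and identify $y$ with $(0,y)$. The operators $\nabla$ and $\dv$ are Euclidean. For a symmetric matrix $A(z)$ and a function $q(z)$ put
$$B_{A,q}u=x^{-1-2\nu}\dv(x^{1+2\nu}A\nabla u)-x^{-2}qu,$$
$$B=B_{I,0}=\p_x^2+\frac{1+2\nu}{x}\p_x+\sum_i\p_{y_i}^2 .$$
If $\bar g=x^2g$ and $J=\sqrt{\det\bar g}$, then
\begin{equation}\label{conj}
-Jx^{-\zeta-2}Px^\zeta=B_{A,q},\qquad A=J\bar g^{-1},\qquad q=Jx^{-\zeta}P(x^\zeta).
\end{equation}
In the form \eqref{model} we have $A=J\diag(1,h^{-1})$ and $q=JV-\zeta x\p_xJ$.

We shall often use the identity $Bx^i=i(i+2\nu)x^{i-2}$, in which the coefficient is non-zero for $i\geq1$ by \eqref{adm}. It shows that a smooth solution of $Bu=0$ which vanishes at $x=0$ does so to infinite order. Counting dimensions in each degree, it also shows that
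\begin{equation}\label{bij}
B:x^j\mc[z]\longrightarrow x^{j-2}\mc[z]\quad\text{is bijective for }j=1,2.
\end{equation}

\section{The Eisenstein Function Near Its Source}

Put $v=z-y'$ and $R=|v|$. By a \emph{term of order} $m$, where $m=0,1,\dots$, we mean a finite sum
$$R^{m-2\zeta}\sum_{l}(\log R)^lf_l(v/R),$$
with each $f_l$ smooth on the closed hemisphere. We need the following consequence of \cite[Theorem 7.1]{MM}; see also \cite[section 4]{JS} and \cite{Gui}.

\begin{prop}\label{mm}
Let $\zeta$ be admissible, let $g$ have the form \eqref{model}, and put $\gamma=\Gamma(\zeta)/(2\pi^{n/2}\Gamma(\nu+1))$. Modulo a smooth function of $(z,y')$, the function $u=\gamma^{-1}x^{-\zeta}E$ has an asymptotic expansion
\begin{equation}\label{exp}
u\sim\sum_{m\geq0}u_m(v,y'),\qquad u_0=\left(x^2+|y-y'|^2_{h_0(y')}\right)^{-\zeta},
\end{equation}
as $R\to0$. Here $u_m$ is a term of order $m$ depending smoothly on $y'$, and the expansion may be differentiated.
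\end{prop}

Indeed, the cited theorem writes $u$ as $R^{-2\zeta}F+F'$, with $F$ smooth in $(R,v/R,y')$ and $F'$ smooth in $(z,y')$, both meromorphic in $\zeta$. The value of $F$ at $R=0$ is that of the hyperbolic model. If $F$ and $F'$ have cancelling poles at $\zeta$, we take the constant Laurent coefficient, and this produces the logarithms.

If $2\zeta\notin\mz$, the series \eqref{exp} is by itself a formal solution of $B_{A,q}u=0$. If $2\zeta\in\mz$, then $\nu\geq0$, and we include in \eqref{exp} the Taylor series in $v$ of the smooth remainder, so that the same is true. The change in Proposition \ref{normal} multiplies $u$ by a smooth function equal to $1$ on $\p X$, and moves the coordinates by $O(x^2)$. It therefore preserves the form of \eqref{exp} and the boundary values of $u$. These are the only properties of $u$ used in the uniqueness proofs.

We first study the model operator $B$. If $F$ is homogeneous of degree $d$ in $v$, then
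\begin{equation}\label{rad}
B(R^aF)=R^aBF+a(a+2d+2\zeta)R^{a-2}F .
\end{equation}

\begin{lemma}\label{rat}
Let $w$ be a term of order $m$.

(i) If $Bw=0$ and $m\geq1$, then $w$ is a polynomial.

(ii) Suppose that $w|_{x=0}=0$. If $Bw=0$, then $w=0$. If $xBw\in R^{-2\zeta-2N-2}\mc[v]$ for an integer $N\geq-1$, then $w\in xR^{-2\zeta-2N}\mc[v]$.
\end{lemma}

\begin{proof}
We may take $y'=0$. Suppose first that $w$ has no logarithms, and expand it in spherical harmonics in $y$. The component belonging to a homogeneous harmonic polynomial $Y(y)$ of degree $l$ is
$$YR^sF(x/R),\qquad s=m-l-2\zeta .$$
(For $n=1$ we have $Y=1$ or $Y=y$.) The function $F$ is smooth on $[0,1]$. At $1$ this holds because the $Y$-component of the smooth function $w(1,y)$ is $Y$ times a smooth function of $|y|^2$.

In both (i) and (ii), the corresponding component of $Bw$ is a finite sum $Y\sum a_ix^{i-2}R^{s-i}$ over $i\geq1$, and it is zero for all but finitely many $Y$. By homogeneity only $i\equiv m-l\pmod 2$ occur. From \eqref{rad},
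\begin{equation}\label{mono}
B(Yx^iR^{s-i})=Y\left[i(i+2\nu)x^{i-2}R^{s-i}-(i-s)(i+m+l)x^iR^{s-i-2}\right].
\end{equation}
Thus, with $\rho=x/R$ and $D=\rho\p_\rho$,
$$\rho^{-2}D(D+2\nu)F-(D-s)(D+m+l)F=\sum a_i\rho^{i-2}.$$
The only finite singular points of this equation are $0$ and $\pm1$, and they are regular. At a regular singular point a formal power series solution converges, and a flat solution of the homogeneous equation is zero. Hence $F$ is analytic at $0$ and at $1$. Its Taylor coefficients at $0$ satisfy
$$i(i+2\nu)c_i=(i-2-s)(i-2+m+l)c_{i-2}+a_i,\qquad i\geq1,\quad c_{-1}=0 .$$
So $F$ is even in case (i). In case (ii) we have $c_0=0$, and $F$ has the parity of $m-l$. In either case $F$ is analytic at $-1$ as well, and is therefore entire. If it were not a polynomial, the recursion would give $c_{i+2}/c_i\to1$ along its non-zero coefficients. So $F$ is a polynomial.

In case (i), if $F\neq0$ has degree $i$, then $(i-s)(i+m+l)=0$. Thus $s=i$ is a non-negative even integer, and $YR^sF(x/R)$ is a polynomial. Only finitely many $l$ are possible, so $w$ is a polynomial.

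In case (ii), $F=0$ whenever all the $a_i$ vanish, which gives the first assertion. If $w\neq0$, the parity of $F$ shows that $w=R^{-2\zeta-2N'}Q$ for an integer $N'$ and a polynomial $Q$ which is divisible by $x$ but not by $R^2$. Its degree is $m+2N'\geq1$, and by \eqref{rad},
$$xBw=R^{-2\zeta-2N'-2}\left[R^2xBQ-4(\zeta+N')(m+N')xQ\right].$$
If $N'>N$, then $N'\geq0$ and $(\zeta+N')(m+N')\neq0$, so $R^2$ divides $Q$. This contradiction shows that $N'\leq N$.

Finally suppose that $w=\sum_{l\leq L}(\log R)^lw_l$ with the $w_l$ homogeneous, $L\geq1$ and $w_L\neq0$. Then $Bw_L=0$. In case (ii) this is impossible by what we have proved. In case (i), $w_L$ is a polynomial of degree $d=m-2\zeta$, so $\nu\geq0$, and
$$Bw_{L-1}+2L(d+\zeta)R^{-2}w_L=0 .$$
Multiply by $x^{1+2\nu}\overline{w_L}$ and integrate over the unit hemisphere. The first term contributes zero, because the angular part of $B$ is symmetric for this weight and $w_L$, $w_{L-1}$ have the same degree. Hence $w_L=0$, a contradiction.
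\end{proof}

We now pass from two operators to the leading term of their difference.

\begin{prop}\label{red}
Let two pairs have the form \eqref{model}, with $h_1=h_2=I$ at $p=0$, and let their data agree on $\Sigma$. Suppose that $h_1-h_2$ and $V_1-V_2$ are $O(|z|^k)$, $k\geq1$. Let $\dot A$ and $\dot q$ be the parts of degree $k$ of the Taylor series of $A_1-A_2$ and $q_1-q_2$. Then for each limiting direction $\theta$ of $\Sigma$ there is a polynomial $\Pi_\theta(z,t)$, homogeneous of degree $k+2$ and divisible by $x$, such that
\begin{equation}\label{lin}
B\left(R^{-2\zeta-2}\Pi_\theta\right)+B_{\dot A,\dot q}R^{-2\zeta}=0,\qquad R=|z-t\theta|,\quad t\geq0 .
\end{equation}
If $\dot A=0$, then $\Pi_\theta$ is divisible by $R^4$.
\end{prop}

\begin{proof}
The leading terms in \eqref{agree} must cancel. So the constant there is the value at $y'$ of the smooth function
$$b(y')=\left(h_{2,11}(0,y')/h_{1,11}(0,y')\right)^\zeta=1+O(|y'|^k).$$
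Write $B_j=B_{A_j,q_j}$, let $u^{(j)}$ be the two series \eqref{exp}, and put $w=u^{(1)}-bu^{(2)}=\sum w_m$. Then
\begin{equation}\label{diff}
B_1w=-(B_1-B_2)bu^{(2)},\qquad w_0=O(|y'|^k).
\end{equation}

If $2\zeta\in\mz$ we modify $w$. Solving in powers of $x$, we can find a formal power series in $v$, with coefficients smooth in $y'$, which is annihilated by $B_1$ and has any prescribed restriction to $x=0$. We subtract such a series from $w$ so that, for $m\geq2\zeta$, the non-logarithmic part of $w_m|_{x=0}$ is orthogonal in $L^2(\mathbb S^{n-1})$ to the homogeneous polynomials of degree $m-2\zeta$. This preserves \eqref{diff}. Now, whether or not $2\zeta\in\mz$, if $w_m|_{x=0}$ or one of its $y'$-derivatives is a polynomial in $v$ at some $y'$, then it is zero there. By \eqref{agree} and the uniqueness of asymptotic expansions,
\begin{equation}\label{bv}
w_m(\cdot,y')|_{x=0}=0\quad\text{for all $m$ and all }y'\in\Sigma\text{ near }0.
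\end{equation}

Expand $w_m\sim\sum_\alpha y'^\alpha w_{m\alpha}(v)$ at $y'=0$, and give $y'^\alpha w_{m\alpha}$ the weight $m+|\alpha|$. Since $z=v+y'$, the part of degree $i$ of $(A_j,q_j)$ raises weights by $i$ relative to $B$. Suppose that the least weight occurring in $w$ is less than $k$. By \eqref{diff}, each $w_{m\alpha}$ of that weight has $m\geq1$ and $Bw_{m\alpha}=0$. By Lemma \ref{rat}(i) it is a polynomial. Its boundary value is then zero, so it vanishes by Lemma \ref{rat}(ii). Thus all weights in $w$ are at least $k$. For $m\leq k$ put $\dot w_m=\sum_{|\alpha|=k-m}y'^\alpha w_{m\alpha}$. The part of \eqref{diff} of weight $k$ is
$$B\sum_{m\leq k}\dot w_m+B_{\dot A,\dot q}R^{-2\zeta}=0 .$$

Take $y_i\in\Sigma$ with $y_i\to0$ and $y_i/|y_i|\to\theta$. Dividing \eqref{bv} by $|y_i|^{k-m}$ and passing to the limit gives $\dot w_m(\cdot,\theta)|_{x=0}=0$. Also $xB_{\dot A,\dot q}R^{-2\zeta}\in R^{-2\zeta-4}\mc[v]$. Lemma \ref{rat}(ii) with $N=1$, applied in each order, shows that $\dot w_m(v,\theta)=R^{-2\zeta-2}Q_m(v)$, with $Q_m$ a polynomial of degree $m+2$ divisible by $x$. We put
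$$\Pi_\theta=\sum_{m\leq k}t^{k-m}Q_m(z-t\theta).$$
If $\dot A=0$ the lemma applies with $N=-1$, which gives the last statement.
\end{proof}

\begin{remark}\label{loc}
The argument with weights did not use \eqref{bv}. If $h_1-h_2$ and $V_1-V_2$ are flat at $p$, it gives $w_m(\cdot,0)=0$ for all $m$. So the data then agree on $\{p\}$.
\end{remark}

\section{The Linearized Problem}

By a \emph{perturbation} we mean an operator $B_{A,q}$ whose coefficients $A$, $q$ are homogeneous complex polynomials of degree $k$, with $q$ and $A^{01},\dots,A^{0n}$ divisible by $x$. The operator $B_{\dot A,\dot q}$ is one. The first order coefficients of a perturbation are
$$\beta^a=\sum_b\p_bA^{ab}+(1+2\nu)A^{0a}/x,$$
so $x\beta^0,\beta^1,\dots,\beta^n$ are polynomials. We have
\begin{equation}\label{act}
R^{2\zeta+4}B_{A,q}R^{-2\zeta}=4\zeta(\zeta+1)A(v,v)-2\zeta R^2(\tr A+\beta\cdot v)-x^{-2}qR^4 .
\end{equation}

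By a \emph{generator} we mean an operator $T=Z\cdot\nabla+f$, where $Z$ and $f$ are homogeneous complex polynomials of degrees $k+1$ and $k$, $x$ divides $f$ and $Z^0$, and $x^2$ divides $Z^1,\dots,Z^n$. Let $T^\dagger$ be its transpose with respect to $x^{1+2\nu}dz$. The operator $\delta_T=BT+T^\dagger B$ is of second order and is equal to its transpose. Computing its principal part and its value on $1$, we see that it is the perturbation with
\begin{equation}\label{AT}
A_T=\nabla Z+(\nabla Z)^t+\left(2f-\dv Z-(1+2\nu)Z^0/x\right)I,\qquad q_T=-x^2Bf .
\end{equation}
If $Bu=0$, then $\delta_Tu=BTu$.

\begin{prop}\label{struct}
Suppose that \eqref{lin} holds for all $\theta$ in a non-empty set $\Theta$ whose span has codimension at most one in $\mr^n$. Then there is a generator $T$ such that $B_{\dot A,\dot q}+\delta_T=B_{A,0}$, where
\begin{equation}\label{radial}
Az=0,\qquad A(\theta,\theta)=0,\qquad \beta\cdot\theta=0\qquad(\theta\in\Theta).
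\end{equation}
\end{prop}

\begin{proof}
Since $BR^{-2\zeta}=0$, adding $\delta_T$ to the perturbation preserves \eqref{lin}, with $\Pi_\theta$ replaced by $\Pi_\theta-fR^2+2\zeta Z\cdot v$. We make several such changes, writing $B_{A,q}$ for the result each time.

By \eqref{bij} we can solve $Bf=x^{-2}q$. Adding $\delta_f$ makes $q=0$. Next we solve $BZ^i=-\beta^i$ for $1\leq i\leq n$, and take $Z^0=f=0$. As $\beta^i=B_{A,0}y_i$ and $\delta_Ty_i=BZ^i$, this generator makes $\beta^1=\dots=\beta^n=0$ and leaves $q=0$. With $\tau=\tr A+x\beta^0$, \eqref{act} now gives
$$t^{2\zeta+2}B_{A,0}R^{-2\zeta}\longrightarrow4\zeta(\zeta+1)A(\theta,\theta)-2\zeta\tau\qquad\text{as }t\to\infty .$$

Suppose that $\Pi_\theta$ has degree $d>0$ in $t$. Multiplying \eqref{lin} by $t^{2\zeta+2-d}$ and letting $t\to\infty$, we find that $B$ annihilates the coefficient of $t^d$. This contradicts \eqref{bij}. So $\Pi_\theta$ is independent of $t$. The same limit with $d=0$ shows that $B\Pi_\theta$ is a polynomial, so $x^2$ divides $\Pi_\theta$.

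Now put $t=0$ in \eqref{lin}. For $\theta,\theta'\in\Theta$, the function $|z|^{-2\zeta-2}(\Pi_\theta-\Pi_{\theta'})$ is annihilated by $B$ and vanishes at $x=0$, hence does so to infinite order. Thus $\Pi_\theta=\Pi$ is independent of $\theta$. The generator $T=-(2\zeta x)^{-1}\Pi\p_x$ removes $\Pi$ and does not change $q$ or $\beta^1,\dots,\beta^n$. We have arranged that
\begin{equation}\label{kill}
B_{A,0}|z-t\theta|^{-2\zeta}=0,\qquad t\geq0,\quad\theta\in\Theta .
\end{equation}

By \eqref{act}, the matrix $A'=A-\tau I/(2\zeta+2)$ satisfies $A'(z-t\theta,z-t\theta)=0$. So $F=A'z$ is orthogonal to $z$ and to $\Theta$. If $\Theta$ spans $\mr^n$, then $F=0$. Otherwise we may rotate so that its span is $\{y_n=0\}$, and then $F\cdot\nabla=\varphi(x\p_{y_n}-y_n\p_x)$ for a polynomial $\varphi$. As $x$ divides $F^0$, it divides $\varphi$. So $T=-k^{-1}F\cdot\nabla$ is a generator. It annihilates $|z-t\theta|$, and therefore preserves \eqref{kill}. For any $Z$ of degree $k+1$,
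\begin{equation}\label{euler}
\left(\nabla Z+(\nabla Z)^t\right)z=kZ+\nabla(Z\cdot z).
\end{equation}
Hence, after adding $\delta_T$ in the second case, we have in both cases $Az=\sigma z$, with $\sigma$ a scalar polynomial of degree $k$.

It follows that $B_{A,0}|z|^{-2\zeta}=-2\zeta k\sigma|z|^{-2\zeta-2}$, so $\sigma=0$ by \eqref{kill}. Then
$$\tr A+\beta\cdot z=x^{-1-2\nu}\dv(x^{1+2\nu}Az)=0,$$
and \eqref{kill} becomes $2(\zeta+1)t^2A(\theta,\theta)+t|z-t\theta|^2\beta\cdot\theta=0$. The coefficients of $t^3$ and $t^2$ give \eqref{radial}.
\end{proof}

The next lemma shows that the form \eqref{radial} is unique.

\begin{lemma}\label{rigid}
Let $Z$ be the vector field of a generator, let $\mu$ be a homogeneous polynomial of degree $k$, and put $S=\nabla Z+(\nabla Z)^t+\mu I$. If $Sz=0$, and $S(\theta,\theta)=0$ for one unit vector $\theta\in\mr^n$, then $Z=0$ and $\mu=0$.
\end{lemma}

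\begin{proof}
By \eqref{euler}, $kZ+\nabla(Z\cdot z)+\mu z=0$. Taking the product with $z$ gives $(2k+2)Z\cdot z=-\mu|z|^2$. Therefore $x^2$ divides $\mu$, and
$$k(k+1)Z=\tfrac12|z|^2\nabla\mu-k\mu z .$$
Rotate so that $\theta$ is the direction of $y_1$. Then
$$0=k(k+1)S(\theta,\theta)=|z|^2\p_{y_1}^2\mu-2(k-1)y_1\p_{y_1}\mu+k(k-1)\mu .$$
If $\mu\neq0$ has degree $d$ in $y_1$, the coefficient of $y_1^d$ gives $(d-k)(d-k+1)=0$. But $d\leq k-2$, since $x^2$ divides $\mu$. So $\mu=0$, and then $Z=0$.
\end{proof}

\section{Recovering The Potential and The Metric}

\begin{proof}[Proof of Theorem \ref{pot}]
Let $p$ be an accumulation point of $\Sigma$, and let $\theta$ be a limiting direction there. Suppose that the Taylor series of $V_1-V_2$ at $p$ has a non-zero leading part $\dot q$. Proposition \ref{red} applies with $\dot A=0$, and gives
$$B\left(R^{2-2\zeta}Q(z,t)\right)=x^{-2}\dot qR^{-2\zeta},\qquad R=|z-t\theta|,$$
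for a polynomial $Q\neq0$ divisible by $x$. Let $d\geq0$ be its degree in $t$. Multiplying by $t^{2\zeta-2-d}$ and letting $t\to\infty$, we see that $B$ annihilates the coefficient of $t^d$. This contradicts \eqref{bij}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put both pairs in the form of Proposition \ref{normal}. The metrics remain real, and so do the potentials if $\la\in\mr$. The leading terms in \eqref{agree} show that the two boundary metrics are proportional at each point of $\Sigma$, and so at $p$. We multiply the defining function of the second pair by a constant, which changes $K_2$ by a constant factor, to obtain $h_1=h_2=I$ at $p$. It is enough to show that $h_1-h_2$ and $V_1-V_2$ are now flat at $p$.

Suppose not, and let $(H,W)\neq0$ be the leading part, of degree $k\geq1$, of the Taylor series of $(h_1^{-1}-h_2^{-1},V_1-V_2)$. By Proposition \ref{normal}, $\tr H$ is independent of $x$, and
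\begin{equation}\label{dot}
\dot A=\dot JI+\diag(0,H),\qquad\dot J=-\tfrac12\tr H,\qquad\dot q=W .
\end{equation}

The set $\Theta$ of limiting directions satisfies (D) in all three cases. Its span therefore has codimension at most one. Indeed, otherwise there is a skew matrix $\Omega\neq0$ annihilating $\Theta$, and $M=\Omega y\otimes\Omega y$ violates (D). Propositions \ref{red} and \ref{struct} give a generator $T$ such that $\dot q+q_T=0$ and $A=\dot A+A_T$ satisfies \eqref{radial}. We claim that $A=0$.

Let $M=\sum_jx^jM_j(y)$ be the tangential $n\times n$ block of $A$. Since $Az=0$,
\begin{equation}\label{blocks}
A^{0i}=-(My)_i/x\quad(1\leq i\leq n),\qquad A^{00}=M(y,y)/x^2 .
\end{equation}
In particular $M_0y=0$. The rest of \eqref{radial} says that, for $\theta\in\Theta$,
\begin{equation}\label{rec}
M_j(\theta,\theta)=0,\qquad(j+2\nu)M_j(y,\theta)=\dv(M_{j-2}\theta),
\end{equation}
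where $M_{-1}=M_{-2}=0$. Suppose that $A\neq0$, and let $M_r$ be the first non-zero coefficient of $M$. Then $M_r(\theta,\theta)=M_r(y,\theta)=0$, so (A) fails. This proves the claim for real $\zeta$.

Now let $\zeta\notin\mr$. Since $\dot A$ is real, $\Im A=\Im A_T$, and Lemma \ref{rigid} applies to this matrix. By \eqref{AT} we conclude that $A$, $Z$ and $f-\nu Z^0/x$ are real. Taking imaginary parts in \eqref{rec} then gives
$$M_j(y,\theta)=\dv(M_j\theta)=0\qquad\text{for all }j .$$
If $M_ry=0$, this contradicts (D). That is so when $\Theta$ spans $\mr^n$.

There remains the case in which $\nu\neq0$ is imaginary and $\Theta$ spans a hyperplane. Here $M_ry=0$ will follow from $M_r(y,y)=0$. By \eqref{conj}, the operators $x^\nu B_jx^{-\nu}$ have real coefficients. The same is true of $x^\nu Tx^{-\nu}=Z\cdot\nabla+f-\nu Z^0/x$, and of $x^\nu T^\dagger x^{-\nu}$, which is its transpose with respect to $x\,dz$. So $x^\nu B_{A,0}x^{-\nu}$ is real. It annihilates $x^\nu$, and therefore also $x^{-\nu}$. Thus $B_{A,0}x^{-2\nu}=0$, that is,
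\begin{equation}\label{flux}
\dv(A\nabla x)=0 .
\end{equation}
By \eqref{blocks}, the lowest power of $x$ in \eqref{flux} gives $(r-2)M_r(y,y)=0$. So only $r=2$ needs further attention.

Since $f-\nu Z^0/x$ and $Z$ are real and $f|_{x=0}=0$, we see that $x^2$ divides $Z^0$. Hence $A=\dot A$ at $x=0$, and \eqref{dot} and \eqref{blocks} give
$$\tr M_0=(n-2)\dot J=(n-2)M_2(y,y).$$
This settles $r=2$ if $n\neq2$. If $n=2$, take $\theta=(1,0)$. Then $M(\theta,\theta)=M(y,\theta)=0$ leaves only the entry $M^{22}$, and $A\nabla x$ is the vector field $\varphi(y_2\p_x-x\p_{y_2})$ with $\varphi=y_2M^{22}/x^2$. By \eqref{flux}, $\varphi$ is invariant under rotations of $(x,y_2)$. It vanishes on $y_2=0$, so it is zero, and $M=0$. This proves the claim.

We now have $\dot A+A_T=0$, that is,
$$\diag(0,H)+\nabla Z+(\nabla Z)^t+\mu I=0,$$
$$\mu=\dot J+2f-\dv Z-(1+2\nu)Z^0/x .$$
Hence $\mu=-2\p_xZ^0$ and $\p_xZ^i=-\p_{y_i}Z^0$. Suppose that $Z^0=a(y)x^{j+1}+O(x^{j+2})$ with $a\neq0$ and $j\geq0$. Then $Z^i=O(x^{j+2})$ and $H=2(j+1)ax^jI+O(x^{j+1})$. As $\tr H$ is independent of $x$, we must have $j=0$ and $\dot J=-na$. The two expressions for $\mu$ at $x=0$ give
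$$-2a=-na-(2+2\nu)a,$$
so $\zeta a=0$, a contradiction. Thus $Z^0=0$. It follows in turn that $Z$, $\mu$, $H$, $\dot J$ and $f$ vanish, and then $W=-q_T=0$. This contradicts $(H,W)\neq0$ and ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exc}]
Since $h_1=h_2$ at $p$, no rescaling of $x$ is needed in the last proof, so $\psi^*x=x+O(x^2)$. Hence, as formal series at $p$, $(h_2,V_2)$ is the model form of $(g_1^\phi,V_1^\phi)$. If the series of $\phi$ is $a(y)x^j+O(x^{j+1})$ with $a\neq0$, then Lemma \ref{conf} and the flatness of $V_1-V_2$ give $\la=\la_j$. Otherwise $\phi$ is flat at $p$, and so is $h_1-h_2$.

Conversely, let $\la=\la_j$ and $V=0$. If $n\geq2$, take the largest such $j$ and start with $\phi=x^j$. By Lemma \ref{conf}, the higher coefficients of $\phi$ can be chosen so that $V^\phi=O(x^\infty)$. If $n=1$, then $\la=0$ and $V^\phi=0$ for $\phi=x^j$. Let $g_2$ be $g_1^\phi$, brought to model form by a diffeomorphism. The coefficients of $x^j$ in $h_1$ and $h_2$ differ by Lemma \ref{conf}. The data agree at every point of $\p X$ by Remark \ref{loc}.
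\end{proof}

\section{Invisible Perturbations of Hyperbolic Space}

In this section we prove Theorem \ref{sharp}. The subscript $0$ now refers to $(g_0,0)$, so $E_0=\gamma x^\zeta R^{-2\zeta}$. All perturbations are supported in a fixed compact subset of the closed half-space. We let $\chi=\chi(|z|)$ be a cutoff with small support, equal to $1$ near $0$.

\begin{lemma}\label{small}
Let $\zeta$ satisfy \eqref{adm}, and let $N_0$ be large. If $x^2(g-g_0)$ and $V$ are small enough in $x^{N_0}C^\infty$, then $\zeta$ is admissible. If moreover $P(wE_0(\cdot,y'))=0$ with $w-1\in x^{N_0}C_c^\infty$, then $K(\cdot,y')=K_0(\cdot,y')$.
\end{lemma}

\begin{proof}
Let $\rho$ be a defining function of the boundary of the ball. In $\Re\zeta>n/2-N$ the hyperbolic resolvent $\mathcal R_0$ maps $\rho^NL^2$ to $\rho^{-N}H^2$, with poles at most at the non-positive integers. Join $\zeta$ to a large real number by a path satisfying \eqref{adm}, and take $N_0>2N$ with $N$ large. Along the path, $\mathcal R=\mathcal R_0(1+(P-P_0)\mathcal R_0)^{-1}$ is given by a convergent Neumann series. So $\zeta$ is admissible.

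Multiply the kernels in $\mathcal R=\mathcal R_0-\mathcal R(P-P_0)\mathcal R_0$ by $x(z')^{-\zeta}$, and let $z'\to y'$. The limit may be taken inside because $P-P_0$ vanishes to high order. We obtain
$$E=E_0-\mathcal RPE_0=E_0+\mathcal RP\left((w-1)E_0\right)=wE_0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
If $n=1$ every non-empty set is determining, so $n\geq2$. We first construct a real, smooth, compactly supported symmetric matrix $A'$, vanishing to high order at $x=0$ but not flat at $0$, such that
\begin{equation}\label{inv}
A'z=0,\qquad A'(\theta,\theta)=0,\qquad B_{A',0}|z-t\theta|^{-2\zeta}=0\qquad(\theta\in\Theta).
\end{equation}
Note that $|z-t\theta|^{-2\zeta}$ has the form $F(|z|,y\cdot\theta)$. Primes on $F$ denote derivatives in its second variable, and $N$ is a large integer.

Suppose that $\zeta$ is real, so that (A) fails. By linear algebra over the field of rational functions, there is a homogeneous polynomial symmetric matrix $M(\eta)\neq0$, of degree $d$ say, with $M(\theta,\theta)=M(\eta,\theta)=0$ for all $\theta\in\Theta$. Let $Y_i=\p_{y_i}-(y_i/x)\p_x$. These are coordinate vector fields for the coordinates $(|z|,y)$. They commute, and they preserve $x\,dz=|z|\,d|z|\,dy$. Put
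$$\mathcal M=M(Y_1,\dots,Y_n)\left(\chi x^{2\nu+N}\right),\qquad A'=x^{-2\nu}\sum\mathcal M^{ij}\,Y_i\otimes Y_j .$$
Then $A'\in x^{N-2d-2}C_c^\infty$. Near $0$, the lowest power of $x$ in its tangential block is a non-zero multiple of $x^{N-2d}M(y)$. The first two identities in \eqref{inv} are clear, and
$$x^{2\nu}B_{A',0}F=\sum Y_i(\mathcal M^{ij}Y_jF)=\mathcal M(\theta,\theta)F''+\sum(Y_i\mathcal M^{ij})\theta_jF'=0 .$$

If $\la\notin\mr$ and $\Theta$ does not span, we use the same construction with the constant matrix $M=\xi\otimes\xi$, where $0\neq\xi\perp\Theta$. Then $A'$ is real, although $\nu$ is not.

In the remaining cases (D) fails, and we take a real $M(y)\neq0$ violating it. Put $A'=\chi x^N\diag(0,M)$. Since $My=0$,
$$B_{A',0}F=x^N\dv_y(\chi F'M\theta)=\chi x^N\left(F'\dv(M\theta)+F''M(\theta,\theta)\right)=0 .$$

For small $\eps>0$, let $\bar g$ be the metric with $J\bar g^{-1}=I+\eps A'$, where $J=\sqrt{\det\bar g}$. It exists because $n\geq2$. Put
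$$g=x^{-2}\bar g,\qquad V=\la-x^{-\zeta}\Delta_gx^\zeta .$$
By \eqref{conj} and \eqref{inv}, $PE_0(\cdot,t\theta)=0$. The potential is real if $\zeta$ is real. In the last construction $A'\nabla x=0$, so $V=\la(1-J^{-1})$, which is real if $\la$ is real. If $\la\notin\mr$, we apply \eqref{gauge} with $e^{2\phi}=1-\Im V/\Im\la$. This makes the potential real and replaces the solution by $c^{-1}E_0$. In every case Lemma \ref{small} gives $K(\cdot,t\theta)=K_0(\cdot,t\theta)$.

Suppose that the pair were equivalent to $(g_0,0)$ at $0$. There would be a diffeomorphism $\psi$ fixing the boundary, and a function $\kappa$, such that
$$d\psi\,(I+\eps A')\,d\psi^t=\kappa I$$
to infinite order at $0$. Then $d\psi(0)=I$ and $\kappa(0)=1$. Let $Z$, $\mu$ and $A'_k$ be the parts of $\psi-\operatorname{Id}$, $1-\kappa$ and $A'$ of degrees $k+1$, $k$ and $k$, where $k\geq1$ is least such that they are not all zero. Then
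$$\nabla Z+(\nabla Z)^t+\mu I=-\eps A'_k .$$
We know that $x$ divides $Z$. The $(0,i)$ entries at $x=0$ show that $x^2$ divides $Z^1,\dots,Z^n$. By \eqref{inv} and Lemma \ref{rigid}, $Z$, $\mu$ and $A'_k$ all vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Choose $\chi$ so that its support contains no point of $\Sigma\setminus\{0\}$. Our potentials will be supported there, so by Remark \ref{loc} only the source $y'=0$ matters.

If $\zeta$ is real, put $w=1+\eps\chi x^N|z|^2$ and
$$V=x^2w^{-1}\left(Bw-4\zeta|z|^{-2}z\cdot\nabla w\right).$$
This is real and smooth. Near $0$ it equals $\eps N(N+2\nu)x^N|y|^2+O(x^{N+1})$. Since $P(wE_0(\cdot,0))=0$, Lemma \ref{small} applies.

If $\zeta\notin\mr$, we look for a Taylor series $\sum_{m\geq N}V_m$ with
$$V_m=\sum_{i\in\{m-4,m-2,m\}}a_{mi}x^i|z|^{m-i},\qquad a_{mi}\in\mr .$$
Any such series is realized by a potential $V\in x^{N-4}C^\infty$. For small $\eps$, Lemma \ref{small} applies to $\chi(z)V(\eps z)$. Undoing the dilation in \eqref{exp}, we obtain terms $u_m$ of order $m$ with
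$$u_0=|z|^{-2\zeta},\qquad Bu_m=x^{-2}\sum_{j}V_ju_{m-j}.$$
By Lemma \ref{rat}(i) they are unique, free of logarithms, and invariant under rotations of $y$. So $u_m|_{x=0}=\kappa_m|y|^{m-2\zeta}$, where $\kappa_m-\sum_ia_{mi}\ell_i$ depends only on the $V_j$ with $j<m$. Here, with $s=m-2\zeta$, $\ell_i|y|^s$ is the boundary value of the homogeneous solution of $Bw=x^{i-2}|z|^{s-i}$.

We have $\ell_m\neq0$. Otherwise, by Lemma \ref{rat}(ii), this solution would be a finite sum $\sum_{i\geq1}c_ix^i|z|^{s-i}$, and by \eqref{mono} its image under $B$ would have at least two terms. Applying \eqref{mono} with $i=m-2$ and $l=0$ also gives
$$\frac{\ell_{m-2}}{\ell_m}=\frac{(2m-2)(n-2+2\nu)}{(m-2)(m-2+2\nu)},$$
which is not real for $m\geq N>n+4$. So the map $(a_{mi})\mapsto\sum_ia_{mi}\ell_i$ from $\mr^3$ to $\mc$ is onto and has a non-zero kernel. Choose $V_N\neq0$ in the kernel, and then each later $V_m$ so that $\kappa_m=0$. For the potential $\chi(z)V(\eps z)$, every term of \eqref{exp} after the first vanishes at $x=0$ when $y'=0$. Thus $K(\cdot,0)-K_0(\cdot,0)$ is smooth.
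\end{proof}

\section{Counting Directions}

It remains to prove Proposition \ref{count}.

\begin{proof}
Condition (A) requires $\Theta$ to span $\mr^n$. The equations $M(\theta,\eta)=0$ impose at most $n$ conditions on $\binom{n+1}2$ unknowns, so (A) also requires $\binom n2$ directions. If $n\leq2$, a basis satisfies (A). If $n\geq3$, let $e_1,\dots,e_n$ be the standard basis and take the $\binom n2$ directions of
$$e_i\quad(i<n),\qquad e_i+e_j+e_n\quad(i<j<n).$$
They span $\mr^n$. With $\eta=e_n$, the equations in (A) give first $Me_n=0$ and then $M=0$.

If $n\leq2$, the equations $My=0$ and $M(\theta,\theta)=0$ force $M(y)=0$ for generic $y$. So (D) holds.

We saw in section 5 that (D) fails unless the span of $\Theta$ has dimension at least $n-1$. Let $n=3$, let $\theta_1,\theta_2\in\Theta$ be independent, and let $M$ satisfy the equations in (D). Put $X_i=\theta_i\times y$ and $\delta=\det(\theta_1,\theta_2,y)$. The algebraic equations give
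$$M=\varphi(X_1\otimes X_2+X_2\otimes X_1)$$
with $\varphi$ rational. The entries of the matrix in brackets vanish together only on two complex lines, so they have no common factor and $\varphi$ is a polynomial. Now $M\theta_i=\pm\varphi\delta X_i$, so $\dv(M\theta_i)=0$ says that $\varphi\delta$ is invariant under rotations about both axes. It is therefore radial. As it vanishes on a plane, it is zero.

Finally, suppose that $\Theta$ has fewer than $\binom n2-n$ elements. The symmetric matrices with $M(\theta,\theta)=0$ on $\Theta$ then form a space $\mathcal Q$ of dimension greater than $2n$. Let $p_d$ be the dimension of the homogeneous polynomials of degree $d$ on $\mr^n$. For $\mathcal Q$-valued homogeneous polynomials of degree $d$, the equations $My=0$ and $\dv M=0$ are at most $n(p_{d+1}+p_{d-1})$ linear conditions on at least $(2n+1)p_d$ unknowns. For large $d$ there is a non-zero solution, and (D) fails.
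\end{proof}

\begin{thebibliography}{99}
\bibitem{DKN1} T. Daud\'e, N. Kamran and F. Nicoleau, \emph{Inverse scattering at fixed energy on asymptotically hyperbolic Liouville surfaces}, arXiv:1409.6229.
\bibitem{DKN2} T. Daud\'e, N. Kamran and F. Nicoleau, \emph{On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets}, arXiv:1701.09056.
\bibitem{Den} A. Denisjuk, \emph{Inversion of the x-ray transform for 3D symmetric tensor fields with sources on a curve}, Inverse Problems 22 (2006).
\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, M. Salo and G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009).
\bibitem{EUW} A. Enciso, G. Uhlmann and M. Wrochna, \emph{The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography}, arXiv:2512.03587.
\bibitem{Gob} D. Gobin, \emph{Inverse scattering at fixed energy on three-dimensional asymptotically hyperbolic St\"ackel manifolds}, arXiv:1605.05115.
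\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).
\bibitem{Gui} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005).
\bibitem{HS} R. Hora and A. S\'a Barreto, \emph{Inverse scattering with partial data on asymptotically hyperbolic manifolds}, Anal. PDE 8 (2015).
\bibitem{JS} M. S. Joshi and A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86. Numbering follows arXiv:math/9811118.
\bibitem{Mar} L. Marazzi, \emph{Inverse scattering on conformally compact manifolds}, arXiv:0803.1298.
\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).
\bibitem{MT} S. Mu\~noz-Thon, \emph{On the interplay between inverse scattering for asymptotically hyperbolic manifolds and the Calder\'on problem for the conformal Laplacian}, arXiv:2507.16646.
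\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.
\bibitem{SB} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005).
\bibitem{Tuy} H. K. Tuy, \emph{An inversion formula for cone-beam reconstruction}, SIAM J. Appl. Math. 43 (1983).
\end{thebibliography}
\end{document}
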